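\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{cite}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\N{\mathbb{N}}
\newcommand\D{\mathcal{D}}
\newcommand\PP{\mathcal{P}}
\newcommand\LL{\mathcal{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}{\Large \bf
Infinite dimensional umbral calculus by conjugation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\begin{center}
{\bf Abstract}
\end{center}
\noindent
We give a short proof of the theorem of Finkelshtein, Kondratiev, Lytvynov and
Oliveira that characterizes polynomial sequences of binomial type on the space
$\D'$ of distributions on $\R^d$. Let $U$ be the operator that maps the monomials
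to the given sequence. The binomial identity says that the shifts, conjugated by
$U$, have the exponentials as eigenvectors. Shift-invariance of the lowering
operators says that the same conjugated shifts commute with differentiation. The
theorem is thereby reduced to one elementary lemma on differential operators with
constant coefficients, which we derive from Taylor's formula. The proof needs no
expansion in lowering operators, no isomorphism theorem, and no compositional
inversion of tensor power series. The same lemma yields the characterization of
Sheffer sequences on $\D'$.
}\vspace{2mm}

{\bf Keywords:} Binomial type; lowering operator; Sheffer sequence; Taylor's
formula; umbral operator.\vspace{2mm}

{\bf 2020 MSC. Primary:} 05A40. {\bf Secondary:} 46E50.

\section{Introduction}

Classical umbral calculus rests on the fact that a polynomial sequence of binomial
type can be recognized from its lowering operator, and also from its generating
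function; see \cite{MR,RKO} and the book \cite{Roman}. A part of this calculus was
carried over to Hilbert spaces in \cite{DBLR}. Finkelshtein, Kondratiev, Lytvynov
and Oliveira \cite{FKLO} developed it on the space $\D'$ of distributions on
$\R^d$. Their main result, \cite[Theorem~4.1]{FKLO}, concerns a monic polynomial
sequence $(P^{(n)})_{n=0}^\infty$ on $\D'$ with $P^{(n)}(0)=0$ for $n\ge1$. It
asserts the equivalence of four properties:
\begin{itemize}
\item[(i)] the sequence satisfies the binomial identity;
\item[(ii)] its lowering operators $Q(\zeta)$ commute with the shifts $E(\eta)$;
\item[(iii)] each $Q(\zeta)$ is a series in the derivatives $D(\delta_x)$ with
constant coefficients, which are linear and continuous in $\zeta$;
\item[(iv)] its generating function is $\exp[\langle\omega,A(\xi)\rangle]$, where
$A$ is a formal tensor power series with continuous coefficients.
\end{itemize}

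The proof in \cite{FKLO} follows the plan of Rota's finite operator calculus. One
expands polynomials, and then shift-invariant operators, by means of products of
lowering operators (Proposition~4.6 and Theorem~4.7 there). One shows that the
second expansion is an isomorphism of algebras (Theorem~4.9). Finally, one computes
the image of a shift in two ways and obtains $A$ by compositional inversion
(Propositions~A.7 and~A.11). The closest later work is that of Alharthi and
Lytvynov \cite{AL}, who give an algebraic version of the theory over an arbitrary
vector space. There too, the characterization is preceded by the composition group
of tensor power series and by an expansion theorem for general shift-invariant
lowering operators. For one variable, a concise operator treatment is due to
Beauduin \cite{Beauduin}. He proves the equivalence of (i) and (ii) by induction on
the degree in one direction and by rearranging binomial sums in the other.

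Our aim is to show that it suffices to understand ordinary derivatives. If $U$ maps
the monomials to the polynomials $P^{(n)}$, then $Q(\zeta)=UD(\zeta)U^{-1}$. So
(ii) can be read in two ways:
\[
UD(\zeta)U^{-1}\text{ commutes with }E(\eta),
\qquad\text{or}\qquad
U^{-1}E(\eta)U\text{ commutes with }D(\zeta).
\]
An operator commutes with shifts exactly when it is a differential operator with
constant coefficients, so the first reading gives (iii). An operator commutes with
derivatives exactly when the exponentials are its eigenvectors, so the second
reading gives (i). One differentiation leads from (i) to (iv). The coefficients in
(iii) and (iv) are, up to factorials and adjoints, matrix entries of $U^{-1}$ and
$U$, and therefore their continuity needs no separate proof. None of the five
auxiliary results listed above is invoked. All that is left of them is the
expansion of a shift-invariant operator in ordinary derivatives, which takes two
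lines below. The argument involves no induction and no manipulation of binomial
sums.

The separate ingredients are classical in one variable. The umbral operator $U$
and the relation $QU=UD$ come from \cite{MR,RKO}. For the descriptions of
shift-invariant operators collected in Lemma~\ref{key}, see \cite{RKO},
\cite[Chapter~2]{Roman} and \cite{Beauduin}, and for the use of exponentials as
eigenvectors see e.g.\ \cite{Feinsilver}. It is also known that the generating
function can be found directly from the binomial identity, see
\cite{Knuth,DiB}. What this note contributes is the proof obtained by applying
the lemma to the two conjugated operators displayed above.

Section~2 contains the notation and the lemma. In Section~3 we express the
definitions of \cite{FKLO} in terms of $U$, and in Section~4 we prove the main
theorem. Section~5 treats in the same way its companion for Sheffer sequences,
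\cite[Theorem~6.2]{FKLO}.

\section{Preliminaries}

\subsection{Test functions and distributions}

We work in the Gel'fand triple $\D\subset L^2(\R^d,dx)\subset\D'$ of \cite{FKLO}.
Thus $\D=C_0^\infty(\R^d)$ is the projective limit of the Sobolev spaces
$W^{l,2}(\R^d,\varphi(x)\,dx)$, where $l\in\N_0$ and $\varphi\ge1$ is smooth. The
projective limit of their $n$th symmetric tensor powers is $\D^{\odot n}$; its
elements are the symmetric functions in $C_0^\infty((\R^d)^n)$. Its dual
$\D'^{\odot n}$ carries the Mackey topology. For $n=0$, both spaces are $\R$. We
write $\LL(X,Y)$ for the continuous linear operators from $X$ to $Y$, and $\LL(X)$
if $X=Y$.

We use three standard properties of these spaces, which already underlie the
definitions; see \cite{BK} or the summary in \cite[Section~2]{FKLO}.
\begin{itemize}
\item[(F1)] The vectors $\xi^{\otimes n}$, $\xi\in\D$, span a dense subspace of
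$\D^{\odot n}$ (polarization).
\item[(F2)] Taking adjoints is a bijection between
$\LL(\D^{\odot n},\D^{\odot k})$ and $\LL(\D'^{\odot k},\D'^{\odot n})$.
\item[(F3)] For $\zeta\in\D'$, the annihilation operator
\[
(\mathfrak A(\zeta)f)(x_1,\dots,x_{n-1}):=n\langle\zeta,f(x_1,\dots,x_{n-1},\cdot)\rangle
\]
is continuous from $\D^{\odot n}$ to $\D^{\odot(n-1)}$.
\end{itemize}

\subsection{Polynomials and Taylor's formula}

A {\it polynomial on $\D'$} is a finite sum of monomials
$\langle\cdot^{\otimes n},f\rangle$ with $f\in\D^{\odot n}$. The space $\PP$ of all
polynomials is identified with the locally convex direct sum of the spaces
$\D^{\odot n}$. Hence a linear map on $\PP$ is continuous as soon as it is
continuous on the monomials of each fixed degree.

For $\zeta\in\D'$, the {\it shift} and the {\it derivative} act on $p\in\PP$ by
\[
(E(\zeta)p)(\omega):=p(\omega+\zeta),\qquad
(D(\zeta)p)(\omega):=\frac{d}{ds}\Big|_{s=0}p(\omega+s\zeta).
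\]
We have $D(\zeta)\langle\cdot^{\otimes n},f\rangle
=\langle\cdot^{\otimes(n-1)},\mathfrak A(\zeta)f\rangle$, so
$D(\zeta)\in\LL(\PP)$. Put $D(x):=D(\delta_x)$ for $x\in\R^d$, and
\[
(\nabla^kp(\omega))(x_1,\dots,x_k):=(D(x_1)\dotsm D(x_k)p)(\omega),\qquad
\nabla^0p(\omega):=p(\omega).
\]
For $p=\langle\cdot^{\otimes n},f\rangle$, this function equals
$\frac{n!}{(n-k)!}\langle\omega^{\otimes(n-k)},f(x_1,\dots,x_k,\cdot)\rangle$ if
$k\le n$, and zero otherwise. Consequently, $\nabla^kp(\omega)\in\D^{\odot k}$ for
every $p\in\PP$, and its pairing with $\zeta^{\otimes k}$ is
$(D(\zeta)^kp)(\omega)$. Taylor's formula for the one-variable polynomial
$s\mapsto p(\omega+s\zeta)$ now reads
\begin{equation}\label{taylor}
p(\omega+\zeta)=\sum_{k=0}^\infty\frac1{k!}\,(D(\zeta)^kp)(\omega)
=\sum_{k=0}^\infty\frac1{k!}\,\langle\zeta^{\otimes k},\nabla^kp(\omega)\rangle .
\end{equation}
The sums stop at the degree of $p$. In particular, $E(\zeta)\in\LL(\PP)$.

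\subsection{Formal power series}

Let $\mathcal S(\D,\R)$ and $\mathcal S(\D,\D)$ denote the spaces of formal tensor
power series
\[
F(\xi)=\sum_{n=0}^\infty\langle F^{(n)},\xi^{\otimes n}\rangle
\qquad\text{and}\qquad
A(\xi)=\sum_{n=1}^\infty A_n\xi^{\otimes n},
\]
respectively, where $F^{(n)}\in\D'^{\odot n}$ and $A_n\in\LL(\D^{\odot n},\D)$. For
a fixed $\xi\in\D$, the expressions $F(t\xi)$ and $A(t\xi)$ are ordinary formal
series in one variable $t$. Products and substitutions become the usual ones, e.g.\
$F(A(t\xi))=\sum_n\langle F^{(n)},A(t\xi)^{\otimes n}\rangle$. By (F1), an identity
holds in $\mathcal S(\D,\R)$ if and only if, with $t\xi$ in place of $\xi$, it
holds in $\R[[t]]$ for every $\xi\in\D$.

We therefore only compute in $\R[[t]]$ and in the space $\PP[[t]]$ of series with
coefficients in $\PP$. Elements of $\R[[t]]$ will be called {\it scalars}. Linear
operators on $\PP$ and evaluations at points of $\D'$ act on $\PP[[t]]$
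coefficientwise, so they commute with multiplication by scalars. The
{\it exponentials}
\[
e_\xi:=\exp[t\langle\cdot,\xi\rangle]
=\sum_{n=0}^\infty\frac{t^n}{n!}\,\langle\cdot^{\otimes n},\xi^{\otimes n}\rangle
\in\PP[[t]],\qquad\xi\in\D,
\]
satisfy $D(\zeta)e_\xi=t\langle\zeta,\xi\rangle e_\xi$. By (F1), an operator in
$\LL(\PP)$ is determined by its action on the exponentials.

\subsection{Shift-invariant operators}

An operator in $\LL(\PP)$ is called {\it shift-invariant} if it commutes with every
$E(\zeta)$, $\zeta\in\D'$.

\begin{lemma}\label{key}
For $T\in\LL(\PP)$, the following are equivalent.
\begin{enumerate}
\item[{\rm (a)}] $T$ commutes with every $D(\zeta)$, $\zeta\in\D'$.
\item[{\rm (b)}] $T$ is shift-invariant.
\item[{\rm (c)}] There are $\tau^{(k)}\in\D'^{\odot k}$, $k\in\N_0$, such that
\[
(Tp)(\omega)=\sum_{k=0}^\infty\frac1{k!}\,\langle\tau^{(k)},\nabla^kp(\omega)\rangle,
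\qquad p\in\PP,\ \omega\in\D'.
\]
\item[{\rm (d)}] For every $\xi\in\D$, there is a scalar $c_\xi$ with
$Te_\xi=c_\xi e_\xi$.
\end{enumerate}
If these conditions hold, one may define $\tau^{(k)}$ in {\rm (c)} by
\begin{equation}\label{tau}
\langle\tau^{(k)},f\rangle:=\big(T\langle\cdot^{\otimes k},f\rangle\big)(0),
\qquad f\in\D^{\odot k}.
\end{equation}
\end{lemma}

\begin{proof}
(a)$\Rightarrow$(b). By \eqref{taylor}, $E(\zeta)=\sum_k D(\zeta)^k/k!$, and the
sum is finite on each polynomial.

(b)$\Rightarrow$(c). The functionals \eqref{tau} are continuous because $T$ is. We
have $(Tp)(\omega)=(E(\omega)Tp)(0)=(TE(\omega)p)(0)$. Insert here
$E(\omega)p=\sum_k\frac1{k!}\langle\cdot^{\otimes k},\nabla^kp(\omega)\rangle$,
which is \eqref{taylor}.

(c)$\Rightarrow$(d). Since
$\nabla^ke_\xi(\omega)=t^ke_\xi(\omega)\,\xi^{\otimes k}$, we may take
$c_\xi=\sum_k\frac{t^k}{k!}\langle\tau^{(k)},\xi^{\otimes k}\rangle$.

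(d)$\Rightarrow$(a). Both $TD(\zeta)$ and $D(\zeta)T$ map each $e_\xi$ to
$t\langle\zeta,\xi\rangle c_\xi e_\xi$, so they are equal.
\end{proof}

\section{Monic polynomial sequences and their operators}

The next definition is taken from \cite[Section~3]{FKLO}.

\begin{definition}
A {\it monic polynomial sequence on $\D'$} consists of maps
$P^{(n)}:\D'\to\D'^{\odot n}$, $n\in\N_0$, such that
\begin{equation}\label{monic}
\langle P^{(n)}(\omega),f\rangle=\sum_{k=0}^n\langle\omega^{\otimes k},V_{k,n}f\rangle,
\qquad f\in\D^{\odot n},
\end{equation}
with $V_{k,n}\in\LL(\D^{\odot n},\D^{\odot k})$ and $V_{n,n}=\mathbf 1$. (By (F2),
one may equally well prescribe the adjoints $V_{k,n}^*$.) Its {\it lowering
operators} are the linear operators $Q(\zeta)$, $\zeta\in\D'$, on $\PP$ with
$Q(\zeta)1=0$ and
\[
Q(\zeta)\langle P^{(n)},f\rangle=\langle P^{(n-1)},\mathfrak A(\zeta)f\rangle,
\qquad f\in\D^{\odot n},\ n\in\N.
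\]
The sequence is of {\it binomial type} if
\[
P^{(n)}(\omega+\eta)=\sum_{k=0}^n\binom nk P^{(k)}(\omega)\odot P^{(n-k)}(\eta),
\qquad\omega,\eta\in\D',\ n\in\N.
\]
\end{definition}

The {\it operator of the sequence} is the operator $U\in\LL(\PP)$ given by
\[
U\langle\cdot^{\otimes n},f\rangle:=\langle P^{(n)},f\rangle,
\qquad f\in\D^{\odot n},\ n\in\N_0.
\]
By \eqref{monic}, $\mathbf 1-U$ lowers the degree and annihilates constants. So the
series $\sum_{j\ge0}(\mathbf 1-U)^j$ stops at $j=n$ on polynomials of degree $n$,
and it defines a continuous inverse of $U$. The definition of the lowering
operators says that $Q(\zeta)U=UD(\zeta)$, that is,
\begin{equation}\label{conj}
Q(\zeta)=UD(\zeta)U^{-1}\in\LL(\PP).
\end{equation}

The {\it generating function} of the sequence is
\[
G_\xi:=Ue_\xi=\sum_{n=0}^\infty\frac{t^n}{n!}\,\langle P^{(n)},\xi^{\otimes n}\rangle .
\]
Comparing the coefficients of $t^n$ and using (F1), we see that the sequence is of
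binomial type if and only if
\begin{equation}\label{mult}
E(\eta)G_\xi=G_\xi(\eta)\,G_\xi\qquad\text{for all }\eta\in\D',\ \xi\in\D.
\end{equation}

\section{Characterization of sequences of binomial type}

\begin{theorem}[{\cite[Theorem~4.1]{FKLO}}]\label{main}
Suppose that a monic polynomial sequence $(P^{(n)})_{n=0}^\infty$ on $\D'$, with
lowering operators $Q(\zeta)$, satisfies $P^{(n)}(0)=0$ for all $n\in\N$. Then the
four conditions below are equivalent.
\begin{enumerate}
\item[{\rm (BT1)}] $(P^{(n)})_{n=0}^\infty$ is of binomial type.
\item[{\rm (BT2)}] All the operators $Q(\zeta)$, $\zeta\in\D'$, are shift-invariant.
\item[{\rm (BT3)}] There are $B_k\in\LL(\D',\D'^{\odot k})$, $k\in\N$, with
$B_1=\mathbf 1$, such that, for all $\zeta,\omega\in\D'$ and $p\in\PP$,
\[
(Q(\zeta)p)(\omega)=\sum_{k=1}^\infty\frac1{k!}\,
\big\langle(B_k\zeta)(x_1,\dots,x_k),(D(x_1)\dotsm D(x_k)p)(\omega)\big\rangle .
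\]
\item[{\rm (BT4)}] There is a series
$A(\xi)=\sum_{k=1}^\infty A_k\xi^{\otimes k}$, with $A_k\in\LL(\D^{\odot k},\D)$
and $A_1=\mathbf 1$, such that, for every $\omega\in\D'$,
\[
\sum_{n=0}^\infty\frac1{n!}\,\langle P^{(n)}(\omega),\xi^{\otimes n}\rangle
=\exp\big[\langle\omega,A(\xi)\rangle\big]\qquad\text{in }\mathcal S(\D,\R).
\]
\end{enumerate}
\end{theorem}

The pairing in (BT3) is $\langle B_k\zeta,\nabla^kp(\omega)\rangle$. We will use
the assumption $P^{(n)}(0)=0$ in the form
\begin{equation}\label{zero}
(Up)(0)=p(0)\quad\text{for all }p\in\PP;\qquad\text{in particular, }G_\xi(0)=1.
\end{equation}

\begin{proof}[Proof of $\mathrm{(BT1)}\Leftrightarrow\mathrm{(BT2)}$]
Fix $\eta\in\D'$ and put $T:=U^{-1}E(\eta)U$. By \eqref{conj}, $E(\eta)$ commutes
with all $Q(\zeta)$ if and only if $T$ commutes with all $D(\zeta)$. By
Lemma~\ref{key}, this holds if and only if, for every $\xi\in\D$, there is a scalar
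$c_\xi$ with $Te_\xi=c_\xi e_\xi$, that is,
\[
E(\eta)G_\xi=c_\xi G_\xi .
\]
Evaluation at $0$ shows that the only possible $c_\xi$ is $G_\xi(\eta)$. As $\eta$
is arbitrary, (BT2) is equivalent to \eqref{mult}.
\end{proof}

\begin{proof}[Proof of $\mathrm{(BT2)}\Leftrightarrow\mathrm{(BT3)}$]
Apply the equivalence (b)$\Leftrightarrow$(c) of Lemma~\ref{key} to $T=Q(\zeta)$.
It only remains to check that the coefficients \eqref{tau} have the form required
in (BT3). For $f\in\D^{\odot k}$, write the linear term of the polynomial
$U^{-1}\langle\cdot^{\otimes k},f\rangle$ as $\langle\cdot,R_kf\rangle$. Then
$R_k\in\LL(\D^{\odot k},\D)$ because $U^{-1}$ is continuous, and $R_0=0$,
$R_1=\mathbf 1$ because $U$ fixes all polynomials of degree at most one. By
\eqref{conj} and \eqref{zero},
\[
\langle\tau^{(k)},f\rangle
=\big(D(\zeta)U^{-1}\langle\cdot^{\otimes k},f\rangle\big)(0)
=\langle\zeta,R_kf\rangle .
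\]
Thus $\tau^{(0)}=0$ and $\tau^{(k)}=B_k\zeta$ for $k\in\N$, where
$B_k:=R_k^*\in\LL(\D',\D'^{\odot k})$.
\end{proof}

\begin{proof}[Proof of $\mathrm{(BT1)}\Leftrightarrow\mathrm{(BT4)}$]
Condition (BT4) says that $G_\xi(\omega)=\exp[\langle\omega,A(t\xi)\rangle]$, and
this implies \eqref{mult}. Conversely, assume \eqref{mult} and put
$A_k:=V_{1,k}/k!\in\LL(\D^{\odot k},\D)$. Then $A_1=\mathbf 1$ and, by
\eqref{monic}, the linear term of $G_\xi$ is $\langle\cdot,A(t\xi)\rangle$. Fix
$\omega\in\D'$ and set $\eta=s\omega$ in \eqref{mult}. The coefficient of each
power of $t$ is a polynomial in $s$, and differentiation at $s=0$ gives
\[
D(\omega)G_\xi=\langle\omega,A(t\xi)\rangle\,G_\xi .
\]
The factor $\langle\omega,A(t\xi)\rangle$ is a scalar. Hence, by \eqref{taylor} and
\eqref{zero},
\[
G_\xi(\omega)=\sum_{k=0}^\infty\frac1{k!}\,(D(\omega)^kG_\xi)(0)
=\sum_{k=0}^\infty\frac1{k!}\,\langle\omega,A(t\xi)\rangle^k,
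\]
where only the terms with $k\le n$ contribute to the coefficient of $t^n$. This is
(BT4), and Theorem~\ref{main} is proved.
\end{proof}

\begin{remark}
The fact that $A$ and $B(\xi):=\sum_{k\ge1}\frac1{k!}B_k^*\xi^{\otimes k}$ are
compositional inverses, which is how $A$ is constructed in \cite{FKLO}, is now a
consequence. Indeed, (BT4) can be written as
\begin{equation}\label{Gexp}
G_\xi=\sum_{k=0}^\infty\frac1{k!}\,\langle\cdot^{\otimes k},A(t\xi)^{\otimes k}\rangle .
\end{equation}
Applying $U^{-1}$ and comparing linear terms, we get $t\xi=B(A(t\xi))$. Next, by
Lemma~\ref{key}, (BT2) means that every $UD(\zeta)U^{-1}$ commutes with every
$D(\eta)$. This condition does not change when $U$ is replaced by $U^{-1}$. So the
theorem also applies to the monic sequence whose operator is $U^{-1}$. For that
sequence, $A$ and $B$ change places, and we get $t\xi=A(B(t\xi))$.
\end{remark}

\begin{remark}
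Delta functions serve only to write $\nabla^kp(\omega)$ as a function of
$x_1,\dots,x_k$. If one takes \eqref{taylor} as the definition of
$\nabla^kp(\omega)$, the proof applies to any Gel'fand triple
$\Phi\subset\mathcal H_0\subset\Phi'$ with the properties (F1)--(F3), where
$\mathfrak A(\zeta)\xi^{\otimes n}=n\langle\zeta,\xi\rangle\xi^{\otimes(n-1)}$.
\end{remark}

\section{Characterization of Sheffer sequences}

In this section, $(P^{(n)})_{n=0}^\infty$ is a monic polynomial sequence of
binomial type with lowering operators $Q(\zeta)$. In the language of \cite{FKLO},
$(Q(\zeta))_{\zeta\in\D'}$ is a family of delta operators and
$(P^{(n)})_{n=0}^\infty$ is its basic sequence. By \eqref{mult}, the invertible
scalar $G_\xi(0)$ equals its own square, so $G_\xi(0)=1$. Hence
Theorem~\ref{main} applies, and we keep the notation $U$, $G_\xi$ and $A$.

\begin{theorem}[{\cite[Theorem~6.2]{FKLO}}]
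For a monic polynomial sequence $(S^{(n)})_{n=0}^\infty$ on $\D'$, the five
conditions below are equivalent.
\begin{enumerate}
\item[{\rm (SS1)}] It is a Sheffer sequence for $(Q(\zeta))_{\zeta\in\D'}$, that is,
\[
Q(\zeta)\langle S^{(n)},f\rangle=\langle S^{(n-1)},\mathfrak A(\zeta)f\rangle,
\qquad\zeta\in\D',\ f\in\D^{\odot n},\ n\in\N.
\]
\item[{\rm (SS2)}] Exactly one shift-invariant operator $T$ satisfies
$T\langle S^{(n)},f\rangle=\langle P^{(n)},f\rangle$ for all $f\in\D^{\odot n}$,
$n\in\N_0$.
\item[{\rm (SS3)}] For some $\tau\in\mathcal S(\D,\R)$ with $\tau(0)=1$,
\[
\sum_{n=0}^\infty\frac1{n!}\,\langle S^{(n)}(\omega),\xi^{\otimes n}\rangle
=\frac{\exp[\langle\omega,A(\xi)\rangle]}{\tau(A(\xi))},\qquad\omega\in\D'.
\]
\item[{\rm (SS4)}] For all $\omega,\eta\in\D'$ and $n\in\N$,
\[
S^{(n)}(\omega+\eta)=\sum_{k=0}^n\binom nk S^{(k)}(\omega)\odot P^{(n-k)}(\eta).
\]
\item[{\rm (SS5)}] For some $\rho^{(k)}\in\D'^{\odot k}$, $k\in\N_0$, with
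$\rho^{(0)}=1$,
\[
S^{(n)}(\omega)=\sum_{k=0}^n\binom nk\rho^{(k)}\odot P^{(n-k)}(\omega),
\qquad\omega\in\D',\ n\in\N.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $W$ be the operator of $(S^{(n)})_{n=0}^\infty$, and let $H_\xi:=We_\xi$. We
add a sixth condition to the list:
\begin{equation}\label{star}
\text{for every $\xi\in\D$, there is a scalar $c_\xi$ with }H_\xi=c_\xi G_\xi .
\end{equation}

(SS1)$\Leftrightarrow$\eqref{star}. Condition (SS1) says that
$Q(\zeta)W=WD(\zeta)$. By \eqref{conj}, this means that $U^{-1}W$ commutes with all
$D(\zeta)$. Now apply Lemma~\ref{key}, (a)$\Leftrightarrow$(d).

\eqref{star}$\Rightarrow$(SS4). Multiplying \eqref{mult} by $c_\xi$, we get
$E(\eta)H_\xi=G_\xi(\eta)H_\xi$, which is (SS4) written for generating functions.

(SS4)$\Rightarrow$(SS5). Take $\omega=0$ and $\rho^{(k)}:=S^{(k)}(0)$.

(SS5)$\Rightarrow$\eqref{star}. Take
$c_\xi:=\sum_k\frac{t^k}{k!}\langle\rho^{(k)},\xi^{\otimes k}\rangle$.

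(SS2)$\Leftrightarrow$(SS4). The only linear operator that satisfies the equations
in (SS2) is $T:=UW^{-1}$. It is continuous and injective, and $TH_\xi=G_\xi$. By
\eqref{mult},
\[
\big(TE(\eta)-E(\eta)T\big)We_\xi=T\big(E(\eta)H_\xi-G_\xi(\eta)H_\xi\big).
\]
The left side vanishes for all $\eta$ and $\xi$ exactly when $T$ is
shift-invariant. The right side does so exactly when (SS4) holds.

(SS3)$\Leftrightarrow$\eqref{star}. By (BT4), condition (SS3) is \eqref{star} with
$c_\xi=1/\tau(A(t\xi))$. So we have to show that, if \eqref{star} holds, then
$c_\xi$ has this form. Define $\tau^{(k)}$ by \eqref{tau} with $T=UW^{-1}$, and put
$\tau(\xi):=\sum_k\frac1{k!}\langle\tau^{(k)},\xi^{\otimes k}\rangle$. Then
$\tau(0)=1$, and \eqref{Gexp} gives $(TG_\xi)(0)=\tau(A(t\xi))$. Applying $T$ to
\eqref{star} and evaluating at $0$, we obtain $1=c_\xi\,\tau(A(t\xi))$.
\end{proof}

\end{document}
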